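\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Noise recovery for high-frequency sampled moving averages:\\
optimal error bounds and sharp moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

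\begin{abstract}
The cumulated, rescaled innovations of a sampled invertible CARMA process are known to converge in $L^2$ to the driving L\'evy process. We determine the error of this procedure and the conditions under which it works. For every causal square-integrable kernel, in every dimension and at every sampling frequency, we give an exact formula for the discounted mean squared error. With the right constant weight this error is at most twice that of the best causal linear estimator, and the factor two is optimal. For invertible square systems the error is governed by an entropy integral that measures aliasing. For CARMA processes we compute its leading term, allowing moving average zeroes on the imaginary axis. We also characterise recovery in probability and almost surely for every L\'evy process for which the model exists. For general kernels, the second moment cannot be replaced by a moment of any lower order.
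\end{abstract}

\noindent\emph{Keywords:} CARMA process, continuous-time moving average, high-frequency data, L\'evy process, noise recovery, Wold representation.

\section{Introduction}

When a stationary process is recorded at a high frequency, one may hope to reconstruct the shocks that generate it. A natural setting for this question is that of continuous-time moving average (CMA) processes
\begin{equation}\label{cma}
Y_t=\int_{-\infty}^t g(t-s)\,dL_s,\qquad t\in\R,
\end{equation}
with a kernel $g$ and a L\'evy process $L$. The most widely used are the continuous-time autoregressive moving average (CARMA) processes, whose kernels have rational Laplace transforms. They exist as soon as $L$ has a logarithmic moment \citep{BL}, and so they also serve as models for heavy-tailed data.

\citet{FF} proposed to rescale the Wold innovations of $\{Y_{n\Delta}\}$ to variance $\Delta$ and to add them up. Their Theorem~3.2 concerns scalar finite-variance CARMA processes whose moving average polynomial has no zero on the imaginary axis. It states that the sums converge to $L_t$ in $L^2$ as $\Delta\downarrow0$ exactly when all these zeroes lie in the left half-plane. The theorem gives no rate, and it does not compare the procedure with other estimators. Its authors expect the convergence to extend to other kernels (their Remark~3.3(iv)).

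In this paper we replace the limit statement by an identity, valid for every $\Delta$ and every matrix-valued kernel in $L^2$. It shows that suitably weighted innovation sums are optimal, up to a sharp factor two, among all causal linear estimators. In the scalar invertible case, the maximal mean squared error on $[0,T]$ is comparable, with absolute constants, to
\[
T\min\Big\{1,\ \frac1\pi\int_\R\frac{T}{1+T^2\omega^2}\,\log\frac{f_\Delta(\omega)}{f(\omega)}\,d\omega\Big\},
\]
where $f$ is the spectral density and $f_\Delta$ its aliased version. Consistency for all invertible kernels, in any dimension and of any rank, is a by-product.

For CARMA processes we remove both the variance assumption and the restriction on the zeroes. The two turn out to be linked. If all zeroes lie in the open left half-plane, recovery holds almost surely for every admissible $L$. If some lie on the imaginary axis, recovery in probability and almost surely are decided by the tail conditions of the weak and the strong law of large numbers. The two extensions have no common generalisation: there are invertible kernels for which no linear method recovers a stable noise.

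The paper is organised as follows. Section~\ref{sec:prelim} sets up the Wold representation and describes the spectral factor of a sampled CARMA process. Section~\ref{sec:main} discusses earlier work and contains the main theorem. Section~\ref{sec:carma} treats the exact CARMA asymptotics and infinite variance. The longer proofs are collected in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean (Frobenius) norm, $\|X\|^2=\E|X|^2$, $M^+$ for the Moore--Penrose inverse, and $\{s\}=s-\fl s$. The coefficient of $x^j$ in a power series $F$ is $[x^j]F$.

\subsection{Finite-variance moving averages and their sampled sequences}

The next assumption is in force until Section~\ref{sec:heavy}.

\begin{Assumption}\label{ass}
The process $L$ takes values in $\R^m$, has mean zero and uncorrelated increments, and satisfies $L_0=0$ and $\operatorname{cov}(L_t-L_s)=|t-s|I_m$. The kernel $g\neq0$ belongs to $L^2([0,\infty);\R^{d\times m})$.
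\end{Assumption}

Kernels are extended by zero to the negative half-line. Put
\[
G(z)=\int_0^\infty e^{-zs}g(s)\,ds,\qquad f(\omega)=G(i\omega)G(i\omega)^*,\qquad f_\Delta(\omega)=\sum_{j\in\Z}f(\omega+2\pi j/\Delta).
\]
Let $\cH_n$ be the closed linear span of the components of $Y_{j\Delta}$, $j\le n$. Let $\Pi_n$ be the orthogonal projection onto $\cH_n$, applied componentwise. By \eqref{cma}, $\bigcap_n\cH_n=\{0\}$. Hence there is a Wold representation
\begin{equation}\label{wold}
Y_{n\Delta}=\sum_{j\ge0}g_j^\Delta\bar L_{n-j},\qquad \E[\bar L_n\bar L_j^\top]=\Delta I_{d'}\one_{\{n=j\}},
\end{equation}
in which the components of $\bar L_j$, $j\le n$, span $\cH_n$. Here $d'\le d$ is the rank of the innovation covariance. For $d=1$ we take $g_0^\Delta>0$. Then $\bar L_n=\sqrt\Delta\,Z_n^\Delta/\sigma_\Delta$, where $Z_n^\Delta$ is the one-step prediction error and $\sigma_\Delta^2$ its variance. Our object of study is
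\[
S_n=\bar L_1+\dots+\bar L_n,\qquad S_0=0 .
\]

We have $\bar L_n=\int\kappa(n\Delta-s)\,dL_s$ for some $\kappa\in L^2([0,\infty);\R^{d'\times m})$. For $|x|<1$ and $u\in[0,1)$ define
\[
G^\Delta(x)=\Delta\sum_{j\ge0}g_j^\Delta x^j,\qquad G_u(x)=\Delta\sum_{j\ge0}g((j+u)\Delta)x^j,\qquad \phi_u(x)=\sum_{j\ge0}\kappa((j+u)\Delta)x^j,
\]
and $\Gamma(x)=\int_0^1\phi_u(x)\,du$. On the unit circle, $G^\Delta(e^{-i\omega\Delta})G^\Delta(e^{-i\omega\Delta})^*=f_\Delta(\omega)$.

Our basic observation is that exponentially weighted integrals of $L$ can be projected explicitly onto the sampled past.

\begin{prop}\label{prop:proj}
Let $0<x<1$. For $w\in L^2((0,1);\R^m)$ put
\[
\xi_w=\int_{-\infty}^0x^{\fl{-s/\Delta}}\,w(\{-s/\Delta\})^\top dL_s,\qquad Aw=\int_0^1\phi_u(x)w(u)\,du .
\]
Then
\begin{equation}\label{proj}
\Pi_0\xi_w=(Aw)^\top\sum_{j\ge0}x^j\bar L_{-j},\qquad
\|\xi_w-\Pi_0\xi_w\|^2=\frac{\Delta}{1-x^2}\Big(\int_0^1|w|^2du-|Aw|^2\Big).
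\end{equation}
In particular $A$ and $\Gamma(x)$ are contractions, and $\int_0^1|\phi_u(x)|^2du\le d'$. Moreover, $G^\Delta(x)$ has rank $d'$ and $G^\Delta(x)\phi_u(x)=G_u(x)$ for almost every $u$. Hence
\begin{equation}\label{gamma}
\Gamma(x)=G^\Delta(x)^+\sum_{j\ge0}x^j\int_{j\Delta}^{(j+1)\Delta}g(s)\,ds .
\end{equation}
\end{prop}

\begin{proof}
Since $\kappa$ vanishes on $(-\infty,0)$, we have $\E[\bar L_{-j}\xi_w]=\Delta x^jAw$ for $j\ge0$. This gives \eqref{proj}. The integral of $|\phi_u(x)|^2$ is the squared Hilbert--Schmidt norm of $A$, a contraction of rank at most $d'$. The equality $\E[Y_0\xi_w]=\E[Y_0\Pi_0\xi_w]$ reads $\int_0^1G_u(x)w(u)\,du=G^\Delta(x)Aw$, and $w$ is arbitrary. Finally, the covariance of $Y_{-n\Delta}$, $n\ge0$, with $\sum_jx^j\bar L_{-j}^\top v\in\cH_0$ is $x^nG^\Delta(x)v$. So $G^\Delta(x)v=0$ forces $v=0$.
\end{proof}

\subsection{The spectral factor of a high-frequency sampled CARMA process}\label{sec:factor}

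A causal CARMA$(p,q)$ process is the case $d=m=1$, $G=\sigma b/a$. Here $\sigma>0$, and $a$, $b$ are coprime monic real polynomials of degrees $p>q$. The zeroes $\lambda_j$ of $a$ have negative real parts. We put $r=p-q$ and $g(0)=g(0+)$.

The sampled sequence solves $\Phi_\Delta(B)Y_{n\Delta}=\Theta_\Delta(B)Z_n^\Delta$, where $B$ is the backshift, $\Phi_\Delta(x)=\prod_j(1-e^{\Delta\lambda_j}x)$, $\deg\Theta_\Delta<p$ and $\Theta_\Delta(0)=1$ \citep[Lemma~2.1]{BL}. Thus $G^\Delta=\sqrt\Delta\,\sigma_\Delta\Theta_\Delta/\Phi_\Delta$. Since $f$ has finitely many zeroes, $f_\Delta$ is strictly positive. Therefore $\Theta_\Delta$ has no zero in the \emph{closed} unit disc, for every $\Delta$ and every $b$. In particular, and contrary to Remark~2.1 of \citet{FF}, imaginary zeroes of $b$ do not destroy invertibility of the sampled equation.

Let $M_r$ be the $r$-fold convolution of $\one_{[0,1)}$. By the theory of Euler--Frobenius polynomials \citep{Schoenberg}, there are $\eta_1,\dots,\eta_{r-1}\in(0,1)$ such that
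\begin{equation}\label{EF}
\int_0^1\Big|\sum_jM_r(j+u)x^j\Big|^2du=|P(x)|^2\quad\text{for }|x|=1,\qquad P(x)=\prod_{j=1}^{r-1}\frac{1+\eta_jx}{1+\eta_j}.
\end{equation}
These are the limits of the coefficients $\eta(\xi_j)$ of \citet{FF}. With the Bernoulli polynomials $B_n$, set
\[
\tau_r=\frac r2-P'(1)=\frac12+\frac12\sum_{j=1}^{r-1}\frac{1-\eta_j}{1+\eta_j},\qquad c_r=\int_0^1\Big(\frac{B_r(u)}{r!}\Big)^2du=\frac{|B_{2r}(0)|}{(2r)!}.
\]
Let $\Omega=\{\omega\in\R:b(i\omega)=0\}$, and let $\ell_\omega$ be the multiplicity of the zero $i\omega$. The relevant scales are
\begin{equation}\label{scales}
\eps_\omega=\bigg(\frac{\sqrt{c_r}\;\ell_\omega!\,|a(i\omega)|}{|b^{(\ell_\omega)}(i\omega)|}\,\Delta^r\bigg)^{1/\ell_\omega},\qquad \delta=\Delta+\sum_{\omega\in\Omega}\eps_\omega .
\end{equation}
Fix $R>0$ larger than the moduli of all zeroes of $a$ and $b$.

\begin{prop}\label{prop:factor}
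The following hold as $\Delta\downarrow0$, uniformly in $u\in[0,1)$ and $|z|\le R$.
\begin{itemize}
\item[(i)] $Q_{\Delta,u}=\Delta^{-r}\Phi_\Delta G_u$ and $Q_\Delta=\Delta^{-r}\Phi_\Delta G^\Delta$ are polynomials of degree less than $p$, and
\[
Q_{\Delta,u}(x)\to\sigma(1-x)^q\sum_jM_r(j+u)x^j,\qquad Q_\Delta(x)\to\sigma(1-x)^qP(x).
\]
The first limit may be differentiated in $u$.
\item[(ii)] $e^{-u\Delta z}G_u(e^{-\Delta z})=G(z)+\sigma\rho_u(z)$, where $\rho_u$ is holomorphic, $\int_0^1\rho_u\,du=0$, and $\rho_u(z)=-\Delta^rB_r(u)/r!+O(\Delta^{r+1})$.
\item[(iii)] Suppose that $b$ has no zero with positive real part. Write the $q$ zeroes of $Q_\Delta$ near $1$ as $e^{-\Delta\beta_j^\Delta}$ with $\Delta\beta_j^\Delta\to0$, and put $b_\Delta(z)=\prod_j(z-\beta_j^\Delta)$. Then $b_\Delta\to b$ and
\[
G^\Delta(e^{-\Delta z})=\sigma\,\frac{b_\Delta(z)}{a(z)}\,U_\Delta(z),\qquad U_\Delta(z)=1+\tau_r\Delta z+o(\Delta),
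\]
with $U_\Delta$ holomorphic. For $\omega\in\Omega$ and $\ell=\ell_\omega$, the zeroes of $b_\Delta$ near $i\omega$ are
\[
i\omega+\eps_\omega(w_l+o(1)),\qquad w_l=e^{i\pi(2l+\ell-1)/(2\ell)},\quad l=1,\dots,\ell .
\]
On compact sets free of zeroes of $b$,
\begin{equation}\label{bratio}
\frac{b_\Delta(z)}{b(z)}=1+\sum_{\omega\in\Omega}\frac{\eps_\omega}{\sin(\pi/(2\ell_\omega))\,(z-i\omega)}+o(\delta).
\end{equation}
\end{itemize}
\end{prop}

The proof is in the appendix. The limit of $Q_\Delta$ is known; see \citet{Wahlberg} and \citet{BFK}. The $w_l$ form the Butterworth pattern familiar from low-noise filtering \citep{KS}. By (ii) and (iii),
\begin{equation}\label{philocal}
\phi_u(e^{-\Delta z})=\frac{Q_{\Delta,u}(e^{-\Delta z})}{Q_\Delta(e^{-\Delta z})}=e^{u\Delta z}\,\frac{b(z)+a(z)\rho_u(z)}{b_\Delta(z)U_\Delta(z)} .
\end{equation}

\section{Noise recovery}\label{sec:main}

We begin with earlier work. \citet{BDY} and \citet{BS} recover the noise of a CARMA process of known order by discretising an exact inversion formula. \citet{BNPR} and \citet{Sauri} study inversion from a continuous record. The relation between the discrete and the continuous Wold representation was examined by \citet{HS} and \citet{Marcet}. The latter is, to our knowledge, the source of the idea that the sampled past approximates the continuous past, which we use in part (iii) below. \citet{BFK} prove convergence of the Wold coefficients for CARMA processes, and \citet{Kevei} finds the limiting moving average form in the multivariate case. The result closest to ours is Theorem~3.2 of \citet{FF}.

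\begin{defn}\label{def:inv}
The kernel $g$ is \emph{invertible} if the right translates of its rows span a dense subspace of $L^2([0,\infty);\R^m)$. Equivalently, $\{Y_s\}_{s\le0}$ and $\{L_s\}_{s\le0}$ have the same closed linear span.
\end{defn}

We use two classical facts \citep[Chapters~II and~III]{Rozanov}. For $d=m$, the kernel is invertible if and only if $\det G$ is outer, that is, $\det G\not\equiv0$ and $\log|\det G|$ is the Poisson integral of its boundary values. If $\log\det f_\Delta$ is locally integrable, then $d'=d$ and $\det G^\Delta$ is outer in the disc. In particular, a CARMA kernel is invertible if and only if $b$ has no zero with positive real part.

A sequence $\hat L=\{\hat L_n\}$ is a \emph{causal linear estimator} if the components of $\hat L_n$ lie in $\cH_n$. For $0<x<1$ its discounted risk is
\[
\cR_x(\hat L)=\frac{(1-x)^2}{\Delta}\sum_{n\ge1}x^{n-1}\|\hat L_n-L_{n\Delta}\|^2 .
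\]
The zero estimator has risk $m$. The minimal risk $\cR_x^*$ is attained by $\hat L_n=\Pi_nL_{n\Delta}$. For $d=m$ and $\theta>0$ define the aliasing entropy
\[
H_\Delta(\theta)=\frac1\pi\int_\R\frac{\theta}{\theta^2+\omega^2}\,\log\frac{\det f_\Delta(\omega)}{\det f(\omega)}\,d\omega .
\]
We can now state the main result, which is proved in the appendix.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold. Let $\theta,\Delta>0$, $x=e^{-\theta\Delta}$ and $\Gamma=\Gamma(x)$.
\begin{itemize}
\item[(i)] For every $m\times d'$ matrix $M$,
\[
\cR_x(MS)=|M-\Gamma^\top|^2+m-|\Gamma|^2 .
\]
\item[(ii)] We have
\[
\cR_x^*\le\cR_x(\Gamma^\top S)\le(1+x)\,\cR_x^*,
\]
and the factor $1+x$ is attained by some kernel. If $T=1/\theta\ge\Delta$, then, with absolute constants,
\[
\max_{n\Delta\le T}\|\Gamma^\top S_n-L_{n\Delta}\|^2\asymp\max_{n\Delta\le T}\|\Pi_nL_{n\Delta}-L_{n\Delta}\|^2\asymp T\,(m-|\Gamma|^2).
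\]
\item[(iii)] For fixed $\theta$ and $\Delta\downarrow0$, the following are equivalent:
\begin{itemize}
\item[(a)] $g$ is invertible;
\item[(b)] $\|\Gamma^\top S_{\fl{t/\Delta}}-L_t\|\to0$, uniformly for $t$ in bounded subsets of $[0,\infty)$;
\item[(c)] $\|\Pi_{\fl{t/\Delta}}L_t-L_t\|\to0$ for some $t>0$.
\end{itemize}
In this case $G(\theta)$ has rank $m$, and $G^\Delta(x)S_{\fl{t/\Delta}}\to G(\theta)L_t$ in $L^2$ for all $t>0$.
\item[(iv)] Let $d=m$, let $g$ be invertible and put $H=H_\Delta(\theta)$. Then $H\ge m\log(1+\theta\Delta)$, and $H\to0$ as $\Delta\downarrow0$. Whenever $H\le1$,
\[
\cR_x(\Gamma^\top S)=H-m\theta\Delta+O(H^{3/2}),
\]
with an implied constant that depends only on $m$.
\end{itemize}
\end{thm}

In the scalar case no weight is needed, and we obtain the optimal rate for the original estimator of \citet{FF}.

\begin{cor}\label{cor:scalar}
Let $d=m=1$. Let $g$ be invertible, with its sign chosen so that $G>0$ on $(0,\infty)$. For all $0<\Delta\le T$, with absolute constants,
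\[
\sup_{0\le t\le T}\|S_{\fl{t/\Delta}}-L_t\|^2\asymp\sup_{0\le t\le T}\|\Pi_{\fl{t/\Delta}}L_t-L_t\|^2\asymp T\min\{1,H_\Delta(1/T)\}.
\]
\end{cor}

\begin{rem}
\begin{itemize}
\item[(i)] If $L$ is a Brownian motion, $\Pi_n$ acts as conditional expectation. The lower bounds then hold for all causal estimators, linear or not.
\item[(ii)] The statistic $G^\Delta(x)S_n$ uses only the autocovariances of the sampled sequence. It recovers $L$ up to a fixed injective linear map, without knowledge of any order or of the dimension $m$. The case $d>m$ is included.
\item[(iii)] As in \citet{FF}, the Wold filter is taken as given. We do not study the additional error that comes from estimating it.
\end{itemize}
\end{rem}

\begin{example}
Let $d=m=1$ and fix $T$.

(a) The gamma kernel $s^{\alpha-1}e^{-s}$, $\alpha>1/2$, is invertible, and $f(\omega)$ is proportional to $(1+\omega^2)^{-\alpha}$. For $|\omega|\le\pi/\Delta$ we have $f_\Delta/f\le1+C\Delta^{2\alpha}(1+\omega^2)^\alpha$. For $|\omega|>\pi/\Delta$ we have $f_\Delta/f\le C|\omega/\omega'|^{2\alpha}$, where $\omega'$ is the alias of $\omega$ in $[-\pi/\Delta,\pi/\Delta]$. Both regions contribute $O(\Delta)$ to $H_\Delta$. So the maximal mean squared error has the smallest possible order $\Delta$.

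(b) There is no universal rate. Let $\mu$ be a finite measure on $[1,\infty)$ and $w(\omega)=\int_{[1,|\omega|]}y\,\mu(dy)$. The function $f=e^{-w}/(1+\omega^2)$ satisfies $\int|\log f|/(1+\omega^2)\,d\omega<\infty$, so it belongs to an invertible kernel. Since $f_\Delta\ge f(\pi/\Delta)$ everywhere, for small $\Delta$
\[
H_\Delta(1/T)\ge c\int_{\pi/\Delta}^\infty\frac{w(\omega)-w(\pi/\Delta)}{\omega^2}\,d\omega=c\,\mu((\pi/\Delta,\infty)).
\]
This may tend to zero as slowly as we please.
\end{example}

\section{High-frequency behaviour of the recovery error for CARMA processes}\label{sec:carma}

We use the notation of Section~\ref{sec:factor}, and fix $\varrho\in(0,1)$ larger than all $\eta_j$.

\subsection{The mean squared error}

\begin{thm}\label{thm:mse}
Let $Y$ be an invertible CARMA$(p,q)$ process satisfying Assumption~\ref{ass}. For $t>0$ and $n=\fl{t/\Delta}$, as $\Delta\downarrow0$,
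\[
\|S_n-L_{n\Delta}\|^2=\Delta\sum_{j=1}^{r-1}\frac{1-\eta_j}{1+\eta_j}
+\sum_{\omega\in\Omega}\frac{2\eps_\omega}{\sin(\pi/(2\ell_\omega))}\,\frac{1-\cos\omega t}{\omega^2}+o(\delta),
\]
where the last fraction is $t^2/2$ for $\omega=0$. The left-hand side is $O(\delta)$ uniformly for bounded $t$.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(i)] Replacing $L_{n\Delta}$ by $L_t$ adds $t-n\Delta$ to the error. So the maximal mean squared error on $[0,T]$ has exact order $\Delta$ if $\Omega=\emptyset$, and exact order $\Delta^{\min\{1,\,r/\max\ell_\omega\}}$ otherwise. By Corollary~\ref{cor:scalar}, no causal linear estimator has a better order.
\item[(ii)] If $\Omega=\emptyset$, the leading term $(2\tau_r-1)\Delta$ depends only on $p-q$. For $r=2$ we have $\eta_1=2-\sqrt3$, and this term equals $\Delta/\sqrt3$.
\item[(iii)] The function $G_u$ is the transfer function of the Riemann sum approximation with rule $u$ in Section~4 of \citet{FF}. If $\Omega=\emptyset$, Proposition~\ref{prop:factor} shows that $G_u(e^{-\Delta z})-G^\Delta(e^{-\Delta z})=o(\Delta)$ on $|z|=R$ precisely when $u=\tau_r$. The values $\tau_1=1/2$, $\tau_2=(3+\sqrt3)/6$ and $\tau_3\approx1.158>1$ account for the three cases observed there.
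\end{itemize}
\end{rem}

\subsection{Arbitrary L\'evy noise}\label{sec:heavy}

We now drop Assumption~\ref{ass} on the noise. Let $L$ be a real two-sided L\'evy process with triplet $(\gamma,\sigma_L^2,\nu)$ that is not a pure drift. We assume only $\E\log^+|L_1|<\infty$, which is necessary for the CARMA process to exist \citep{BL}. For $y\ge1$ write
\[
\bar\nu(y)=\nu(\{|\zeta|>y\}),\qquad \mu(y)=\gamma+\int_{1<|\zeta|\le y}\zeta\,\nu(d\zeta).
\]
We keep the filter determined by $a$, $b$ and $\sigma$:
\[
\bar L_n=\frac{\sqrt\Delta}{\sigma_\Delta}\,\frac{\Phi_\Delta(B)}{\Theta_\Delta(B)}\,Y_{n\Delta},\qquad S_n=\bar L_1+\dots+\bar L_n .
\]
By the Borel--Cantelli lemma and \citet[Theorem~25.18]{Sato}, almost surely
\begin{equation}\label{growth}
\sup_{|s|\le y}|L_s|=O(e^{cy})\quad(y\to\infty)\qquad\text{for every }c>0 .
\end{equation}
The filter coefficients decay geometrically. Our kernels are smooth between grid points and decay exponentially, together with their derivatives. So the series above converges, the integrals below exist pathwise by integration by parts, and $\bar L_n=\int\kappa(n\Delta-s)\,dL_s$ as before. Consequently
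\begin{equation}\label{en}
S_n-L_{n\Delta}=\int e_n(n\Delta-s)\,dL_s,\qquad e_n(s)=\sum_{j=0}^{n-1}\kappa(s-j\Delta)-\one_{[0,n\Delta)}(s).
\end{equation}
Since $\kappa$ is a summable combination of right translates of $g$,
\begin{equation}\label{zero}
\int_0^\infty e_n(s)e^{-\beta s}\,ds=-\int_0^{n\Delta}e^{-\beta s}\,ds\qquad\text{if }b(\beta)=0,\ \Re\beta\ge0 .
\end{equation}
The error splits into a local part and a small part with a long memory.

\begin{prop}\label{prop:dec}
Let $g$ be an invertible CARMA kernel and $T>0$. There are $c,C>0$ such that, for small $\Delta$ and $0\le n\Delta\le T$,
\[
S_n-L_{n\Delta}=F_n-F_0+\int_{-\infty}^{n\Delta}k(-s)\,dL_s,\qquad F_n=\int_{-\infty}^{n\Delta}D_1(n\Delta-s)\,dL_s .
\]
Here $D_1$ does not depend on $n$, the real kernel $k$ is a sum $k_*+\sum_{\omega\in\Omega}k_\omega$ of possibly complex kernels, and the following hold.
\begin{itemize}
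\item[(a)] On $[j\Delta,(j+1)\Delta)$ we have $|D_1|+\Delta|D_1'|\le C_\Delta\varrho^j$, where $C_\Delta\le C$, and $C_\Delta\to0$ if $r=1$. Uniformly in $u\in[0,1)$, $D_1(u\Delta)\to u^{r-1}/((r-1)!\,P(0))-1$.
\item[(b)] $|k_*(v)|\le C\delta e^{-c|v|}$ and $|k_\omega(v)|\le C\eps_\omega e^{-c\eps_\omega v}\one_{\{v\ge0\}}$.
\item[(c)] For $\omega\in\Omega$, $\omega'\in(\Omega\cup\{0\})\setminus\{\omega\}$ and every interval $I$,
\[
\Big|\int_Ik_\omega(v)e^{-i\omega'v}dv\Big|\le C\delta,\qquad
\Big|\int_0^\infty k_\omega(v)e^{-i\omega v}dv+\int_0^{n\Delta}e^{i\omega s}ds\Big|\le C\delta .
\]
\end{itemize}
\end{prop}

We say that \emph{recovery holds in probability} if, for every $t>0$, $S_{\fl{t/\Delta}}\to L_t$ in probability as $\Delta\downarrow0$. It \emph{holds almost surely} if, for every $t>0$, the convergence is almost sure along $\Delta=1/N$, $N\to\infty$.

\begin{thm}\label{thm:levy}
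Let $Y$ be a causal CARMA$(p,q)$ process driven by $L$.
\begin{itemize}
\item[(i)] If $b$ has a zero with positive real part, there is no $t>0$ for which $S_{\fl{t/\Delta}}\to L_t$ in probability.
\item[(ii)] If all zeroes of $b$ have negative real parts, recovery holds in probability and almost surely.
\item[(iii)] Suppose that $b$ has no zero with positive real part and that $\Omega\ne\emptyset$. Then recovery holds
\begin{itemize}
\item[$\bullet$] in probability if and only if $y\bar\nu(y)\to0$ and, in case $b(0)=0$, also $\mu(y)\to0$ as $y\to\infty$;
\item[$\bullet$] almost surely if and only if $\E|L_1|<\infty$ and, in case $b(0)=0$, also $\E L_1=0$.
\end{itemize}
\item[(iv)] Suppose that recovery holds almost surely, and let $T>0$, $\Delta=1/N$. If $p-q=1$ or $\nu=0$, then $\max_{n\Delta\le T}|S_n-L_{n\Delta}|\to0$ almost surely. Otherwise this maximum does not tend to zero, even in probability.
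\end{itemize}
\end{thm}

For symmetric $\alpha$-stable noise, recovery in case (iii) thus holds exactly when $\alpha>1$. One might hope that a first moment suffices for all invertible kernels. It does not, and neither does a moment of any order below two. The proof adapts the classical obstruction to the completeness of translates in $L^\alpha$, due to \citet{Salem}; see \citet{LeManach} for a recent account.

\begin{prop}\label{prop:salem}
Let $L$ be symmetric $\alpha$-stable with $1<\alpha<2$. There is an invertible scalar kernel $g\in L^1\cap L^\infty$ such that no $L_t$, $t>0$, is a limit in probability of linear combinations of the variables $Y_s$, $s\in\R$.
\end{prop}

\begin{proof}
Let $\alpha'=\alpha/(\alpha-1)$ and $2/\alpha'<\beta<1$. Let $K\subset\R$ be the Brownian image of a self-similar Cantor set of dimension $\beta/2$. Almost surely $K$ carries a probability measure $\mu_0$ whose transform $h(s)=\int e^{i\omega s}\mu_0(d\omega)$ is $O(|s|^{-\beta'/2})$ for every $\beta'<\beta$ \citep[Chapter~17]{Kahane}. Hence $h\in L^{\alpha'}(\R)$. By H\"older continuity of Brownian motion, $K$ has upper box dimension at most $\beta$, so $\log\operatorname{dist}(\cdot,K)$ is locally integrable.

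\citet{Carleson} showed that a closed subset of the circle with integrable logarithmic distance function is the zero set of an outer function that is $C^1$ on the closed disc. Let $F$ be such a function for the image of $iK$ under $w=(z-1)/(z+1)$, and put
\[
G(z)=F(w)\overline{F(\bar w)}\,(1+z)^{-2}.
\]
Then $G$ is outer, is real on $(0,\infty)$ and vanishes on $iK$. On the imaginary axis, $G\in L^1\cap L^2$ and $G'\in L^2$. So $G$ is the Laplace transform of an invertible $g\in L^1\cap L^\infty$, and $\int g(v-s)h(s)\,ds=\int e^{i\omega v}G(i\omega)\,\mu_0(d\omega)=0$ for all $v$.

Stable integrals converge in probability exactly when their kernels converge in $L^\alpha$. If $L_t$ were a limit as in the statement, every translate of $h$ would therefore annihilate $\one_{(0,t]}$. Then $h\in L^{\alpha'}$ would be $t$-periodic and hence zero, which contradicts $h(0)=1$.
\end{proof}

We do not know whether such a kernel exists for every integrable L\'evy process of infinite variance.

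\appendix
\section{Proofs of the theorems and auxiliary results}

We first prove the results of Section~\ref{sec:main}, then the two theorems of Section~\ref{sec:carma}, and finally Propositions~\ref{prop:factor} and~\ref{prop:dec}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) With $\gamma_j=\int_0^1\kappa((j+u)\Delta)\,du$ we have $\E[S_nL_{n\Delta}^\top]=\Delta\sum_{j<n}(n-j)\gamma_j$. Hence
\[
(1-x)^2\sum_{n\ge1}x^{n-1}\,\E[S_nL_{n\Delta}^\top]=\Delta\Gamma .
\]
The covariance matrices of $S_n$ and $L_{n\Delta}$ are $n\Delta I_{d'}$ and $n\Delta I_m$. So $\cR_x(MS)=|M|^2+m-2\operatorname{tr}(M\Gamma)$, which is the claim.

(ii) Put $v^*(n)=\|L_{n\Delta}-\Pi_nL_{n\Delta}\|$. By stationarity, $v^*(n)=\|(I-\Pi_0)(L_0-L_{-n\Delta})\|$. Consider
\[
\xi=\int_{-\infty}^0x^{\fl{-s/\Delta}}dL_s=(1-x)\sum_{n\ge1}x^{n-1}(L_0-L_{-n\Delta}).
\]
Apply \eqref{proj} to its components, that is, to constant $w$, and then use Jensen's inequality:
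\begin{equation}\label{jensen}
\frac{\Delta\,(m-|\Gamma|^2)}{1-x^2}=\|\xi-\Pi_0\xi\|^2\le(1-x)\sum_{n\ge1}x^{n-1}v^*(n)^2=\frac{\Delta\,\cR_x^*}{1-x}.
\end{equation}
With (i), this proves the first assertion. For $g=\one_{[\Delta,2\Delta)}$ we have $\bar L_n=L_{(n-1)\Delta}-L_{(n-2)\Delta}$, $\Gamma=x$ and $v^*(n)^2=\Delta$. So $\cR_x(\Gamma S)=1-x^2$ and $\cR_x^*=1-x$, and the factor is attained.

Now let $N=\fl{T/\Delta}\ge1$, so that $1-x\asymp1/N$ and $x^{2N}\ge e^{-2}$. Put $v(n)=\|MS_n-L_{n\Delta}\|$. By stationarity, $v(n)\le v(n+j)+v(j)$. Squaring and averaging over $1\le j\le N$ gives
\begin{equation}\label{maxup}
\max_{n\le N}v(n)^2\le\frac4N\sum_{j\le2N}v(j)^2\le CT\,\cR_x(MS).
\end{equation}
Next, $v^*$ is subadditive, because the spaces $\cH_n$ increase. Hence $v^*(n)\le\lceil n/N\rceil\max_{j\le N}v^*(j)$, and so $T\cR_x^*\le C\max_{j\le N}v^*(j)^2$. Since $v^*\le v$, the second assertion follows by taking $M=\Gamma^\top$.

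(iii) Assume (a). As $\Delta\downarrow0$, $\xi$ converges in $L^2$ to $\int_{-\infty}^0e^{\theta s}dL_s$. The components of this limit can be approximated by finite linear combinations of components of $Y_s$, $s\le0$. Each such $Y_s$ is the $L^2$-limit of $Y_{\fl{s/\Delta}\Delta}$. Therefore $\|\xi-\Pi_0\xi\|\to0$, and \eqref{jensen} yields $|\Gamma|^2\to m$. Now (b) follows from \eqref{maxup} and the subadditivity of $v$. Clearly (b) implies (c).

Assume (c). The closed span of the right translates of the rows of $g$ then contains the rows of $\one_{[0,t)}I_m$, and hence their right translates. If $\psi$ is orthogonal to this span, then $\int_s^{s+t}\psi=0$ for all $s\ge0$. So $\psi$ is periodic and square integrable, that is, $\psi=0$. This proves (a).

Let (a)--(c) hold. If $G(\theta)y=0$, then $e^{-\theta s}y$ is orthogonal to that span, so $y=0$. For $\psi\in L^2([0,\infty);\R^{d\times m})$ let $\bar\psi_j$ be its mean over $[j\Delta,(j+1)\Delta)$. Then
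\[
\sum_{j\ge0}\bar\psi_j\Gamma^\top\bar L_{-j}\to\int_{-\infty}^0\psi(-s)\,dL_s\qquad\text{in }L^2 .
\]
For step functions this follows from (b) and stationarity. It extends to all $\psi$ because both sides are contractions in $\psi$. Taking $\psi=g$ and comparing with \eqref{wold} gives $\Delta\sum_j|g_j^\Delta-\bar g_j\Gamma^\top|^2\to0$. Since $\Delta\sum_jx^j\bar g_j\to G(\theta)$, the Cauchy--Schwarz inequality shows that $|G^\Delta(x)-G(\theta)\Gamma^\top|\to0$. The last claim now follows from (b).

(iv) Since $f_\Delta\ge f$, the function $\log\det f_\Delta$ is locally integrable, and $d'=m$. Put $h=\theta\Delta$. We have $G(\theta)=\int_0^1G_u(x)e^{-hu}du$, so by Proposition~\ref{prop:proj}
\[
\phi:=G^\Delta(x)^{-1}G(\theta)=\int_0^1\phi_u(x)e^{-hu}\,du .
\]
Both $\det G(z)$ and $\det G^\Delta(e^{-\Delta z})$ are outer in the right half-plane. Hence $(\det\phi)^2=e^{-H}$. As $A$ is a contraction, the squared singular values of $\phi$ are at most $(1-e^{-2h})/(2h)\le1/(1+h)$. This gives $H\ge m\log(1+h)$ and $m-|\phi|^2=H+O(H^2)$.

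Let $\bar c=(1-e^{-h})/h$ be the mean of $e^{-hu}$ on $(0,1)$. Its standard deviation is at most $h/\sqrt{12}$. Also $\int_0^1|\phi_u(x)-\Gamma|^2du\le m-|\Gamma|^2$. Therefore
\begin{equation}\label{compare}
|\phi-\bar c\,\Gamma|\le\frac{h}{\sqrt{12}}\,(m-|\Gamma|^2)^{1/2}.
\end{equation}
In particular $|\phi-\Gamma|=O(h)$. By (iii), $|\phi|^2\to m$, and so $H\to0$. If $H\le1$, then $h\le2H$ and $m-|\Gamma|^2=O(H)$. Now \eqref{compare} gives
\[
|\phi|^2=\bar c^{\,2}|\Gamma|^2+O(H^{3/2})=|\Gamma|^2-mh+O(H^{3/2}),
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
Take $\theta=1/T$, so that $h\le1$. Here $\phi>0$, and \eqref{compare} forces $\Gamma>-1/2$. Thus $\cR_x(S)=2(1-\Gamma)\le4(1-\Gamma^2)$. For both estimators, passing from $L_{n\Delta}$ to $L_t$ adds $t-n\Delta$ to the squared error. By \eqref{maxup} and Theorem~\ref{thm:main}(ii), both suprema are comparable to $T(h+1-\Gamma^2)$. Since $|\phi-\Gamma|=O(h)$ and $1-\phi^2\ge h/2$, we have $h+1-\Gamma^2\asymp1-\phi^2=1-e^{-H}$.
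\end{proof}

For an invertible CARMA kernel and small $\Delta$, Proposition~\ref{prop:factor} shows that the only zeroes of $Q_\Delta$ in $|x|\le1/\varrho$ are the points $e^{-\Delta\beta_j^\Delta}$. Let $F$ be rational, with no poles in that disc other than these points and $1$. The residue theorem and the substitution $x=e^{-\Delta z}$ give
\begin{equation}\label{split}
[x^j]F=\frac1{2\pi i}\oint_{|x|=1/\varrho}\frac{F(x)}{x^{j+1}}\,dx+\frac{\Delta}{2\pi i}\oint_{|z|=R}F(e^{-\Delta z})e^{j\Delta z}\,dz .
\end{equation}
We write $\varphi(y)=(1-e^{-y})/y$.

\begin{proof}[Proof of Theorem~\ref{thm:mse}]
Theorem~\ref{thm:main}(i) gives $\cR_x(S)=2(1-\Gamma(x))$ for all $x\in(0,1)$. Hence
\[
\|S_n-L_{n\Delta}\|^2=2\Delta\,[x^{n-1}]\frac{1-\Gamma(x)}{(1-x)^2}.
\]
By Proposition~\ref{prop:factor}(i), $\Gamma$ is bounded on $|x|=1/\varrho$. So \eqref{split} yields
\[
\|S_n-L_{n\Delta}\|^2=\frac2{2\pi i}\oint_{|z|=R}\big(1-\Gamma(e^{-\Delta z})\big)\frac{e^{(n-1)\Delta z}}{z^2\varphi(\Delta z)^2}\,dz+O(\Delta\varrho^n).
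\]
Integrate \eqref{philocal} over $u$, and use $\int\rho_u\,du=0$ and Proposition~\ref{prop:factor}(iii). On $|z|=R$ this gives
\[
1-\Gamma(e^{-\Delta z})=\Big(\tau_r-\frac12\Big)\Delta z+\sum_{\omega\in\Omega}\frac{\eps_\omega}{\sin(\pi/(2\ell_\omega))\,(z-i\omega)}+o(\delta).
\]
The uniform bound follows at once. For fixed $t$ we may replace $e^{(n-1)\Delta z}/\varphi(\Delta z)^2$ by $e^{tz}$. The residues of $e^{tz}/z$ sum to $1$. Those of $e^{tz}/(z^2(z-i\omega))$ sum to $\int_0^t(t-s)e^{i\omega s}ds$, whose real part is $(1-\cos\omega t)/\omega^2$. Taking real parts completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
We use the following consequence of \citet[Theorem~8.7]{Sato}. If $\int\psi_\Delta\,dL\to0$ in probability for real kernels $\psi_\Delta$, then
\begin{equation}\label{id}
\sigma_L^2\int\psi_\Delta(s)^2ds+\iint\min\{1,\zeta^2\psi_\Delta(s)^2\}\,\nu(d\zeta)\,ds\to0 .
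\end{equation}
Unless $n$ is allowed to vary, $n=\fl{t/\Delta}$. Note that $L_{n\Delta}\to L_t$ almost surely.

\emph{Step 1: proof of (i).} If the error \eqref{en} tends to zero in probability, then \eqref{id} shows that $e_n\to0$ in Lebesgue measure. Computing with a unit-variance noise gives $\int e_n^2\le4t$. So $e_n\to0$ weakly in $L^2$. This contradicts \eqref{zero}, because $e^{-\beta t}\ne1$ when $\Re\beta>0$.

From now on $g$ is invertible, and we use Proposition~\ref{prop:dec}.

\emph{Step 2: the local part.} Integration by parts on each cell gives
\begin{equation}\label{osc}
|F_n|\le2C_\Delta\sum_{j\ge0}\varrho^j\operatorname{osc}\big(L;[(n-j-1)\Delta,(n-j)\Delta]\big).
\end{equation}
By \eqref{growth}, the cells beyond any fixed positive distance from $n\Delta$ contribute $o(1)$, uniformly in $n\Delta\le T$. Hence $F_n\to0$ whenever $n\Delta$ converges to a continuity point of the path. In particular $F_0\to0$ and $F_{\fl{t/\Delta}}\to0$ almost surely.

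\emph{Step 3: the kernel $k_*$, and proof of (ii).} For $y\ge1$ write $L_s=L_s^{\le y}+L_s^{>y}+\mu(y)s$. Here $L^{>y}$ collects the jumps of modulus greater than $y$, and $L^{\le y}$ is centred. Let $\psi$ be the real or imaginary part of $k_*$ or of some $k_\omega$. Then $\sup|\psi|\le C\delta$ and $\int|\psi|\le C$. For fixed $y$, the cumulant of order $j\ge2$ of $\int\psi(-s)\,dL_s^{\le y}$ is thus $O(\delta^{j-1})$, and the moment of order $2j$ is $O(\delta^j)$. Now $\delta$ is bounded by a constant times a positive power of $\Delta$. By the Borel--Cantelli lemma, along $\Delta=1/N$,
\begin{equation}\label{small}
\max_{n\Delta\le T}\Big|\int\psi(-s)\,dL_s^{\le y}\Big|\to0\qquad\text{almost surely}.
\end{equation}
For $k_*$ take $y=1$. The drift contributes $O(\delta)$. The large jumps contribute at most $C\delta\int e^{-c|s|}\,|dL_s^{>1}|$, and this integral is finite by \eqref{growth} applied to the variation of $L^{>1}$. So $\int k_*(-s)\,dL_s$ tends to zero in probability, and almost surely and uniformly in $n$ along $\Delta=1/N$. Together with Step~2, this proves (ii).

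\emph{Step 4: finite mean.} Let $\E|L_1|<\infty$ and fix $y$. By Proposition~\ref{prop:dec}(b) and the strong law for the variation of $L^{>y}$, almost surely
\[
\limsup_{\Delta\downarrow0}\max_{n\Delta\le T}\Big|\int k_\omega(-s)\,dL_s^{>y}\Big|\le\frac Cc\int_{|\zeta|>y}|\zeta|\,\nu(d\zeta).
\]
Proposition~\ref{prop:dec}(c) gives
\begin{equation}\label{mass}
\int k_\omega(v)\,dv=-n\Delta\,\one_{\{\omega=0\}}+O(\delta).
\end{equation}
Combine these with \eqref{small}, and let $y\to\infty$ through the integers. Since $\mu(y)\to\E L_1$, we get, along $\Delta=1/N$,
\begin{equation}\label{strong}
\max_{n\Delta\le T}\Big|\int k(-s)\,dL_s+n\Delta\,\E L_1\,\one_{\{b(0)=0\}}\Big|\to0\qquad\text{almost surely}.
\end{equation}

\emph{Step 5: the weak tail condition.} Suppose that $y\bar\nu(y)\to0$. For $k_\omega$ take $y=1/\eps_\omega$. The integral against $L^{\le y}$ has variance at most
\[
\frac Cy\Big(\sigma_L^2+\int_{|\zeta|\le y}\zeta^2\nu(d\zeta)\Big)\le\frac Cy\Big(1+\int_1^ys\bar\nu(s)\,ds\Big)\to0 .
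\]
The integral $X$ against $L^{>y}$ satisfies
\[
\E\min\{1,|X|\}\le\int_{|\zeta|>y}\int_0^\infty\min\Big\{1,\frac{C|\zeta|}{y}e^{-cv/y}\Big\}\,dv\,\nu(d\zeta)
\le Cy\Big(\bar\nu(y)+\int_y^\infty\frac{\bar\nu(s)}s\,ds\Big)\to0 .
\]
Finally $\mu(y)=O(\log y)$, so $\delta\mu(y)\to0$. By \eqref{mass} and Steps 2 and 3,
\begin{equation}\label{weak}
S_n-L_{n\Delta}=\begin{cases}-n\Delta\,\mu(1/\eps_0)+o_P(1),&b(0)=0,\\ o_P(1),&b(0)\neq0.\end{cases}
\end{equation}

\emph{Step 6: necessity of the tail conditions, and proof of (iii).} Fix $\omega\in\Omega$ and put $\eps=\eps_\omega$. Choose $t$ with $\chi=|\int_0^te^{i\omega s}ds|>0$. For small $c_1>0$ the interval $I_\Delta=[c_1/\eps,1/(c_1\eps)]$ satisfies $\int_{\R\setminus I_\Delta}|k_\omega|\le\chi/3$. Proposition~\ref{prop:dec}(b) and (c) then give
\[
\Big|\int_{I_\Delta}k(v)e^{-i\omega v}dv\Big|\ge\chi/2
\]
for small $\Delta$. On $I_\Delta$ we have $|k(v)|\le C/v\le C\eps/c_1$. Hence there is $c_2>0$ such that
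\[
A_\Delta=\{v\in I_\Delta:|k(v)|>c_2\eps\}\quad\text{has Lebesgue measure at least }c_2/\eps .
\]

If recovery holds in probability, then $\int k(-s)\,dL_s\to0$ in probability by Step~2. By \eqref{id}, $\eps^{-1}\bar\nu(1/(c_2\eps))\to0$. As $\eps$ runs through all small positive numbers, $y\bar\nu(y)\to0$. Together with \eqref{weak}, this proves the first part of (iii).

Suppose now that recovery holds almost surely but $\E|L_1|=\infty$. Let $\tilde L$ be the difference of two independent copies of $L$. Take $\Delta_j=K^{-j}$, with an integer $K$ so large that the intervals $I_{\Delta_j}$ are disjoint. The corresponding variables $X_j=\int k(-s)\,d\tilde L_s$ tend to zero almost surely. The corresponding scales $\eps^{(j)}$ form a geometric sequence, and $\int_1^\infty\bar\nu=\infty$. Therefore
\[
\sum_j\frac1{\eps^{(j)}}\,\bar\nu\Big(\frac1{c_2\eps^{(j)}}\Big)=\infty .
\]
By the second Borel--Cantelli lemma, for infinitely many $j$ the process $\tilde L$ has a jump of modulus greater than $1/(c_2\eps^{(j)})$ at a time in $-A_{\Delta_j}$. Such a jump contributes more than $1$ in modulus to $X_j$. Condition on everything except the signs of the jumps of modulus greater than $1$. These signs are independent and symmetric. So for each large $j$ of this kind, $|X_j|>1$ has conditional probability at least $1/2$. By Fatou's lemma, $|X_j|>1$ infinitely often with probability at least $1/2$, a contradiction. Together with \eqref{strong}, this proves the second part of (iii).

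\emph{Step 7: proof of (iv).} By Steps 2 to 4 and (iii), $S_n-L_{n\Delta}-F_n\to0$ almost surely, uniformly in $n\Delta\le T$. If $r=1$ or $L$ is continuous, \eqref{osc} gives $\max_n|F_n|\to0$.

Otherwise choose $y_0>0$ with $\nu(\{|\zeta|>y_0\})>0$. Let $t_0$ be the first positive time of a jump of modulus greater than $y_0$, and let $J$ be that jump. On $\{t_0<T\}$ put $n=\lceil t_0/\Delta\rceil$ and $u=n-t_0/\Delta$. The path $L-J\one_{[t_0,\infty)}$ is continuous at $t_0$. By Step~2 and Proposition~\ref{prop:dec}(a),
\[
F_n=J\Big(\frac{u^{r-1}}{(r-1)!\,P(0)}-1\Big)+o(1).
\]
Since $t_0$ has a density, $u$ is asymptotically uniform given $t_0<T$. As $r\ge2$, the bracket vanishes for at most one $u$. So $F_n$ does not tend to zero in probability.
\end{proof}

It remains to prove the two auxiliary results.

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
(i) On $[0,\infty)$ the kernel solves the differential equation with characteristic polynomial $a$. Hence $\Phi_\Delta G_u$ is a polynomial of degree less than $p$. We have $\Phi_\Delta(x)\to(1-x)^p$, and $\Delta^{1-r}g(\Delta s)\to\sigma s^{r-1}/(r-1)!$ in $C^1[0,p]$. The first limit follows, because
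\[
(1-x)^r\sum_{j\ge0}\frac{(j+u)^{r-1}}{(r-1)!}\,x^j=\sum_jM_r(j+u)x^j .
\]
Computing the autocovariances of $\{Y_{n\Delta}\}$ from \eqref{cma} and from \eqref{wold} gives the identity of rational functions
\begin{equation}\label{specid}
G^\Delta(x)G^\Delta(1/x)=\int_0^1G_u(x)G_u(1/x)\,du .
\end{equation}
By \eqref{EF}, $|Q_\Delta|\to\sigma|(1-x)^qP(x)|$ uniformly on the unit circle. So the coefficients of $Q_\Delta$ are bounded. By Hurwitz's theorem, any limit point has no zero in the open disc and is positive at $0$. Uniqueness of the Fej\'er--Riesz factor identifies it as $\sigma(1-x)^qP(x)$.

(ii) Insert $g(s)=\frac1{2\pi i}\oint_{|w|=R}G(w)e^{ws}dw$ into $G_u$. Sum the geometric series for $\Re z>R$, and use
\[
\frac{e^{uy}}{1-e^y}=-\frac1y-\sum_{n\ge1}\frac{B_n(u)}{n!}\,y^{n-1},\qquad y=(w-z)\Delta,\quad|y|<2\pi .
\]
The term $-1/y$ contributes $G(z)$. By analytic continuation in $z$,
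\[
\sigma\rho_u(z)=-\sum_{n\ge1}\frac{B_n(u)\Delta^n}{n!}\cdot\frac1{2\pi i}\oint_{|w|=R}G(w)(w-z)^{n-1}dw .
\]
The last factor is $0$ for $n<r$ and $\sigma$ for $n=r$. Also $\int_0^1B_n(u)\,du=0$ for $n\ge1$. This proves (ii).

(iii) By (i), $Q_\Delta(x)=\sigma P_\Delta(x)\prod_j(1-e^{\Delta\beta_j^\Delta}x)$ with $P_\Delta\to P$. Moreover $\Re\beta_j^\Delta<0$, as $\Theta_\Delta$ has no zero in the closed disc. The stated factorisation holds with
\[
U_\Delta(z)=P_\Delta(e^{-\Delta z})\,\frac{\prod_{j=1}^q\varphi(\Delta(z-\beta_j^\Delta))}{\prod_{j=1}^p\varphi(\Delta(z-\lambda_j))}.
\]
Since $\varphi(0)=1$ and $\varphi'(0)=-1/2$, we have $U_\Delta\to1$ and $U_\Delta'/U_\Delta=\Delta(\tau_r+o(1))$, locally uniformly. By \eqref{specid} and (ii), also locally uniformly,
\begin{equation}\label{star}
b_\Delta(z)b_\Delta(-z)U_\Delta(z)U_\Delta(-z)=b(z)b(-z)+c_r\Delta^{2r}a(z)a(-z)(1+O(\Delta)).
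\end{equation}
By Rouch\'e's theorem, the right-hand side has $2q$ zeroes in $|z|<R$, and they converge to those of $b(z)b(-z)$. They must be the points $\pm\beta_j^\Delta$.

Take a fixed circle that avoids the zeroes of $b(z)b(-z)$. By the argument principle, the power sums of the zeroes of \eqref{star} inside it differ from their limits by $O(\Delta^{2r})$. By Newton's identities, so do the coefficients of the corresponding monic polynomials. We apply this twice.

First, the circle $|z|=R$ gives $b_\Delta(z)b_\Delta(-z)=b(z)b(-z)+O(\Delta^{2r})$. Hence $U_\Delta(z)U_\Delta(-z)=1+O(\Delta^{2r})$ on that circle, and also at $z=0$ by the maximum principle. So $U_\Delta(0)=1+O(\Delta^2)$, and the expansion of $U_\Delta$ follows. Second, small circles show that the factor of $b_\Delta$ belonging to a zero of $b$ with negative real part differs from the corresponding factor of $b$ by $O(\Delta^{2r})=o(\delta)$.

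Finally let $\omega\in\Omega$ and $\ell=\ell_\omega$. Put $z=i\omega+\eps_\omega w$ and divide the right-hand side of \eqref{star} by $c_r\Delta^{2r}|a(i\omega)|^2$. By \eqref{scales}, the quotient converges locally uniformly to $(-1)^\ell w^{2\ell}+1$. This polynomial has no imaginary zero, and its zeroes in the left half-plane are the $w_l$. Hurwitz's theorem gives the stated positions, and thus $b_\Delta\to b$. Since $\sum_lw_l=-1/\sin(\pi/(2\ell))$, we obtain \eqref{bratio}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
We have $e_n(s)=D(s)-D(s-n\Delta)$, where $D=0$ on $(-\infty,0)$ and
\[
D((j+u)\Delta)=[x^j]\frac{\phi_u(x)-1}{1-x},\qquad j\ge0,\ u\in[0,1).
\]
Write $D=D_1+D_2$ according to the two terms of \eqref{split}, and put $k(v)=D_2(n\Delta+v)-D_2(v)$. This gives the decomposition.

(a) By Proposition~\ref{prop:factor}(i), $\phi_u=Q_{\Delta,u}/Q_\Delta$ and its $u$-derivative are bounded on $|x|=1/\varrho$. For $r=1$ they tend to $1$ and $0$ there. This proves the bound on $D_1$. By \eqref{philocal} and \eqref{bratio}, $\phi_u(e^{-\Delta z})=1+O(\delta)$ on $|z|=R$. Therefore $D_2=O(\delta)$ on $[0,T]$. Hence $D_1(u\Delta)=\phi_u(0)-1+O(\delta)$, and Proposition~\ref{prop:factor}(i) gives the limit.

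(b) For $v<0$ put $k_*(v)=k(v)$, which is $O(\delta)$ and vanishes for $v<-T$. For $v\ge0$, \eqref{split} and \eqref{philocal} give
\[
k(v)=\frac1{2\pi i}\oint_{|z|=R}W(z,\{v/\Delta\})e^{zv}dz,\qquad
W(z,u)=\frac{b(z)+a(z)\rho_u(z)}{b_\Delta(z)U_\Delta(z)}\cdot\frac{e^{n\Delta z}-1}{z\varphi(\Delta z)} .
\]
The term $-1$ in $\phi_u-1$ has dropped out, because the second fraction is holomorphic in $|z|\le R$. The only poles of $W$ are the zeroes of $b_\Delta$, so we may split the contour.

Let $k_*(v)$ be the integral over a fixed contour in $\{\Re z<0\}$ around the zeroes of $b$ with negative real part. On it the first fraction is $1+O(\delta)$, and the term $1$ integrates to zero. So $|k_*(v)|\le C\delta e^{-cv}$.

Let $k_\omega(v)$ be the integral over $i\omega+\eps_\omega\mathcal C$, where $\mathcal C$ is a fixed contour in $\{\Re w<0\}$ around the $w_l$. On this contour $|b_\Delta|\ge c\eps_\omega^{\ell_\omega}$, while $b$ and $\rho_u$ are $O(\eps_\omega^{\ell_\omega})$. So $W$ is bounded there. The contour has length $O(\eps_\omega)$ and lies in $\{\Re z\le-c\eps_\omega\}$, which gives the bound on $k_\omega$.

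(c) We may assume $I\subset[0,\infty)$. For $z\in i\omega+\eps_\omega\mathcal C$ put $z'=z-i\omega'$. Then $\Re z'<0$ and $c\le|z'|\le C$. Summing a geometric series over the cells contained in $I$ shows that
\[
\Big|\int_IW(z,\{v/\Delta\})e^{z'v}dv\Big|\le C\Delta+\frac{C\Delta}{|1-e^{\Delta z'}|}\le C .
\]
Integration over the contour gives the first estimate. For the second, \eqref{zero} with $\beta=i\omega$ gives
\[
\int_\R e_n(n\Delta+v)e^{-i\omega v}dv=-\int_0^{n\Delta}e^{i\omega s}ds .
\]
By (a), (b) and the first estimate, the contributions of $D_1$, of $k_*$ and of the $k_{\omega''}$ with $\omega''\ne\omega$ to the left-hand side are all $O(\delta)$. What remains is the contribution of $k_\omega$.
\end{proof}

\end{document}
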